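\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{propdfn}[thm]{Proposition-Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cvbar}{\overline{cv}_N}
\newcommand{\CVbar}{\overline{CV}_N}
\DeclareMathOperator{\tr}{tr}

\title[Finite spectrally rigid sets of currents]{Finite spectrally rigid sets of currents on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a free group of rank $N\ge 2$. It is known that no finite set of elements of $F$ determines the points of Outer space by translation lengths. We construct $6N-6$ explicit geodesic currents whose intersection numbers determine every point of Outer space and of its closure. This answers a question of Carette, Francaviglia, Kapovich and Martino, and embeds compactified Outer space in $\mathbb{RP}^{6N-7}$ by a map that is projectively linear on each simplex. For $N\ge 3$ we show that a generic $k$-tuple of currents determines the points of Outer space if and only if $k\ge 6N-6$. We also prove that fewer than $5N-6$ currents never suffice, and that $5N-6$ is exactly the number needed to determine the points of Outer space locally.
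\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A marked hyperbolic metric on a closed surface of genus $g\ge 2$ is determined by the lengths of finitely many closed curves. The classical ``$9g-9$ theorem'' provides such a collection of curves, and intersection numbers with the same curves determine measured foliations~\cite{FLP}. Thus finitely many length functions serve as coordinates both on Teichm\"uller space and on its Thurston boundary.

For a free group $F$ of rank $N\ge 2$, the role of Teichm\"uller space is played by the \emph{Outer space} $cv_N$ of Culler and Vogtmann~\cite{CV}. Its points are the minimal free discrete isometric actions of $F$ on $\R$-trees, and its closure $\cvbar$ consists of the minimal \emph{very small} actions. A tree $T\in\cvbar$ is determined by its translation length function $g\mapsto ||g||_T$. A subset of $F$ is called \emph{spectrally rigid} if the translation lengths of its elements already determine every $T\in cv_N$. Here the analogy with surfaces fails. Smillie and Vogtmann~\cite{SV} for $N\ge 3$, and Cohen, Lustig and Steiner~\cite{CLS} for $N=2$, proved that no finite subset of $F$ is spectrally rigid.

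Subsequent work has therefore concentrated on infinite rigid sets that are small in some other sense. Examples include almost every trajectory of the non-backtracking random walk (Kapovich~\cite{Ka2}), the set of primitive elements and many other automorphic orbits (Carette, Francaviglia, Kapovich and Martino~\cite{CFKM}), and cosets of nontrivial normal subgroups (Ray~\cite{Ray}). For more recent results on rigid sets of conjugacy classes see Cantrell and Reyes~\cite{CR} and Cantrell~\cite{Ca}. It is also shown in \cite{CFKM} that each individual $T\in cv_N$ is singled out in $cv_N$ by a finite set of elements, but this set depends on $T$.

Weighted conjugacy classes form a dense subset of the space $Curr(F)$ of \emph{geodesic currents} on $F$. Kapovich and Lustig~\cite{KL1} extended translation length to a continuous \emph{intersection form}
\[
\langle\ ,\ \rangle:\cvbar\times Curr(F)\to\R_{\ge 0},
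\]
so that $\langle T,\eta_g\rangle=||g||_T$ for the counting current $\eta_g$ of a nontrivial $g\in F$. A set $S\subseteq Curr(F)$ is \emph{spectrally rigid} if any $T,T'\in cv_N$ with $\langle T,\mu\rangle=\langle T',\mu\rangle$ for all $\mu\in S$ are equal. It is \emph{strongly spectrally rigid} if the same holds for $T,T'\in\cvbar$. Carette, Francaviglia, Kapovich and Martino~\cite[Section~6]{CFKM} asked whether there exists a finite spectrally rigid set of currents. We show that there does, even in the strong sense. Our main result is:

\begin{thm}\label{thm:main}
Let $F$ be a free group of rank $N\ge 2$. Let $g_1,g_2,\dots$ be nontrivial elements of $F$ whose word lengths satisfy $|g_n|=O(n)$. For $i=1,\dots,6N-6$ put
\[
\theta_i=\sum_{j=1}^{\infty}2^{-j!}\sum_{n=1}^{j}2^{\,inj^2}\,\eta_{g_n}\ \in\ Curr(F).
\]
Then for $T,T'\in\cvbar$ the following are equivalent:
\begin{enumerate}
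\item $\langle T,\theta_i\rangle=\langle T',\theta_i\rangle$ for $i=1,\dots,6N-6$;
\item $||g_n||_T=||g_n||_{T'}$ for all $n\ge 1$.
\end{enumerate}
In particular, if $(g_n)$ lists $F-\{1\}$ in order of nondecreasing length, then the set $\{\theta_1,\dots,\theta_{6N-6}\}$ is strongly spectrally rigid.
\end{thm}

As a first consequence we obtain finitely many coordinates on the compactification $\CVbar=\mathbb P\cvbar$.

\begin{cor}\label{cor:embed}
There are currents $\theta_1,\dots,\theta_{6N-6}$ such that
\[
[T]\mapsto\big[\langle T,\theta_1\rangle:\dots:\langle T,\theta_{6N-6}\rangle\big]
\]
is a topological embedding of $\CVbar$ in $\mathbb{RP}^{6N-7}$. It is projectively linear on every simplex of Outer space.
\end{cor}

\begin{proof}
Take the strongly spectrally rigid set of Theorem~\ref{thm:main}. Since it distinguishes $T$ from $2T$, the coordinates do not all vanish. By homogeneity the map is well defined and injective. It is continuous and $\CVbar$ is compact, so it is an embedding. Linearity on simplices follows from part (2) of Proposition-Definition~\ref{pd:form} below.
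\end{proof}

It is pointed out in \cite{CFKM} that the argument of Smillie and Vogtmann relies on counting currents not having full support, and that a finite rigid set might exist for this reason. It turns out that full support is not needed.

\begin{cor}\label{cor:prim}
There is a spectrally rigid set of $6N-6$ currents, each of which is a weighted sum of counting currents of primitive elements, and none of which has full support.
\end{cor}

\begin{proof}
Let $(g_n)$ list the primitive elements in order of nondecreasing length. These form a spectrally rigid set by \cite[Section~3]{CFKM}, so Theorem~\ref{thm:main} gives rigidity. Let $v$ be a reduced word containing all reduced words of length two. By Whitehead's cut vertex lemma, neither $v$ nor $v^{-1}$ occurs in a cyclically reduced primitive word. Hence every $\theta_i$ vanishes on the cylinders labelled by $v$.
\end{proof}

The special form of the currents $\theta_i$ is not essential. Our second result shows that rigidity is typical for $6N-6$ currents, and that this number is the exact threshold.

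\begin{thm}\label{thm:generic}
Let $k\ge 1$.
\begin{enumerate}
\item If $N\ge 2$ and $k\ge 6N-6$, then the strongly spectrally rigid $k$-tuples form a dense $G_\delta$ subset of $Curr(F)^k$.
\item If $N\ge 3$ and $k\le 6N-7$, then the spectrally rigid $k$-tuples form a nowhere dense subset of $Curr(F)^k$.
\end{enumerate}
\end{thm}

For arbitrary tuples there is a topological lower bound. Call $(\mu_1,\dots,\mu_k)$ \emph{locally spectrally rigid} if the map $T\mapsto(\langle T,\mu_i\rangle)_{i}$ is injective on some neighborhood of each point of $cv_N$.

\begin{thm}\label{thm:local}
Let $N\ge 2$ and $k\ge 1$.
\begin{enumerate}
\item If $k\le 5N-7$, then no continuous map $cv_N\to\R^k$ is locally injective. In particular, every spectrally rigid set of currents has at least $5N-6$ elements.
\item If $k\ge 5N-6$, then the locally spectrally rigid $k$-tuples contain a dense $G_\delta$ subset of $Curr(F)^k$.
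\end{enumerate}
\end{thm}

Thus the least size of a spectrally rigid set of currents lies between $5N-6$ and $6N-6$, whereas $\dim cv_N=3N-3$. We do not determine this least size. By Theorem~\ref{thm:generic}, for $N\ge 3$ any example with fewer than $6N-6$ currents would have to be non-generic.

The principle behind part (1) of Theorem~\ref{thm:generic} is the one in the projection theorems of Whitney and Ma\~n\'e~\cite{Ma}: a generic linear map is injective on a set whose secants have small enough dimension. On $cv_N$, a countable union of finite-dimensional cones, this principle applies directly. The closure $\cvbar$ is not described by such a cell decomposition, so we work with finitely many elements of $F$ at a time. Their translation lengths are confined to finitely many rational subspaces of dimension at most $3N-3$ and of controlled height. This is a quantitative form of the $\mathbb Q$-rank inequality of Gaboriau and Levitt~\cite{GaL}. We prove it by degenerating representations in $SL_2(\mathbb C)$, following Bergman~\cite{Be} and Morgan and Shalen~\cite{MS}. We then pass to infinitely many elements in two ways. For Theorem~\ref{thm:main} we use a Liouville-type estimate. For Theorem~\ref{thm:generic} we use the compactness of $\CVbar$ and the continuity of the intersection form.

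The paper is organized as follows. Section~\ref{sect:prelim} fixes notation and states the facts that we quote. In Section~\ref{sect:rel} we establish the linear relations between translation lengths. Section~\ref{sect:explicit} contains the proof of Theorem~\ref{thm:main}. The two parts of Theorem~\ref{thm:generic} are proved in Sections~\ref{sect:generic} and~\ref{sect:sharp}, and Theorem~\ref{thm:local} is proved in Section~\ref{sect:local}.

\section{Outer space and geodesic currents}\label{sect:prelim}

\begin{conv}
Throughout, $F$ is a free group with basis $A=\{a_1,\dots,a_N\}$, where $N\ge 2$, and $d=3N-3$. We write $|g|$ for the reduced length and $||g||_A$ for the cyclically reduced length of $g\in F$.
\end{conv}

\begin{defn}[Marked graphs]
A \emph{marked graph} is a finite connected graph $\Gamma$, with all vertices of degree at least three, together with an isomorphism $F\to\pi_1(\Gamma)$. We denote its set of unoriented edges by $E\Gamma$. Thus $N\le\#E\Gamma\le d$, and $\#E\Gamma=d$ exactly when $\Gamma$ is trivalent. A \emph{rose} is a marked graph with one vertex. We say that $\Gamma$ \emph{collapses onto} $\Gamma_0$ if the marked graph $\Gamma_0$ is obtained from $\Gamma$ by contracting the components of a possibly empty forest. In this case we regard $E\Gamma_0$ as a subset of $E\Gamma$.
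\end{defn}

A choice of positive edge lengths on $\Gamma$ turns the universal cover $\widetilde\Gamma$ into a point of $cv_N$, and every point of $cv_N$ arises in this way. The marking identifies $\partial\widetilde\Gamma$ with $\partial F$. We identify a tree with its translation length function, which determines it up to equivariant isometry~\cite{CM}, and we use the topology of pointwise convergence. The closure $\cvbar$ of $cv_N$ in $\R^F-\{0\}$ consists of the nontrivial minimal very small actions~\cite{CL,BF,Ho}. For every $T\in\cvbar$ there is a constant $C_T$ with $||g||_T\le C_T|g|$ for all $g$. We also need the following standard facts.

\begin{prop}\label{prop:cv}
The following hold:
\begin{enumerate}
\item \cite{CM} The projectivization $\CVbar$ of $\cvbar$ is compact.
\item \cite{CV,GuL} If $T\in cv_N$ has underlying marked graph $\Gamma_0$, then the trees in $cv_N$ whose marked graphs collapse onto $\Gamma_0$ form a neighborhood of $T$ in $cv_N$.
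\end{enumerate}
\end{prop}

\begin{defn}[Geodesic currents]
Let $\partial^2F$ be the space of ordered pairs of distinct points of $\partial F$. A \emph{geodesic current} is a positive Radon measure on $\partial^2F$ that is invariant under $F$ and under the exchange of the two coordinates. The space $Curr(F)$ of currents carries the weak-$*$ topology.

Let $\Gamma$ be a marked graph. The \emph{cylinder} of a nontrivial reduced path in $\widetilde\Gamma$ is the set of oriented lines containing that path. For $e\in E\Gamma$ we denote by $\langle e,\mu\rangle_\Gamma$ the $\mu$-measure of the cylinder of any oriented lift of $e$.
\end{defn}

We refer to \cite{Ka1} for the facts in this paragraph. The space $Curr(F)$ is locally compact and metrizable, so its finite powers are Baire spaces. Currents converge if and only if their values on all cylinders converge. Each nontrivial $g\in F$ has a \emph{counting current} $\eta_g$, and $\langle e,\eta_g\rangle_\Gamma$ is the number of times that the immersed loop representing $g$ crosses $e$, in either direction. The \emph{rational currents} $\lambda\eta_g$, where $\lambda>0$, are dense in $Curr(F)$. If $\Gamma$ collapses onto $\Gamma_0$ and $e\in E\Gamma_0$, then $\langle e,\mu\rangle_\Gamma=\langle e,\mu\rangle_{\Gamma_0}$.

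\begin{propdfn}[Intersection form]\label{pd:form}\cite{KL1}
There is a continuous function $\langle\ ,\ \rangle:\cvbar\times Curr(F)\to\R_{\ge0}$, homogeneous in the first variable and $\R_{\ge 0}$-linear in the second, with the following properties:
\begin{enumerate}
\item $\langle T,\eta_g\rangle=||g||_T$ for all $T\in\cvbar$ and $g\in F-\{1\}$.
\item If $T\in cv_N$ is given by edge lengths $x_e$ on a marked graph $\Gamma$, then
\[
\langle T,\mu\rangle=\sum_{e\in E\Gamma}x_e\langle e,\mu\rangle_\Gamma .
\]
\end{enumerate}
\end{propdfn}

\begin{prop}\label{prop:full}\cite{KL2}
If $\nu\in Curr(F)$ has full support, then $\langle T,\nu\rangle>0$ for every $T\in\cvbar$.
\end{prop}

The current $\eta_g$ gives mass at most $|g|$ to each cylinder in the Cayley tree of $A$. Hence a series $\sum c_n\eta_{g_n}$ with $c_n\ge 0$ and $\sum c_n|g_n|<\infty$ converges in $Curr(F)$. By continuity of the intersection form,
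\begin{equation}\label{eq:series}
\Big\langle T,\sum_n c_n\eta_{g_n}\Big\rangle=\sum_n c_n||g_n||_T\qquad\text{for all }T\in\cvbar .
\end{equation}
In particular, the currents $\theta_i$ of Theorem~\ref{thm:main} are well defined.

\section{Linear relations between translation lengths}\label{sect:rel}

\begin{notation}
For an integer $L\ge 1$ put $D(L)=(2(d+1)L+1)^d$.
\end{notation}

\begin{lem}\label{lem:poly}
Let $h_0,\dots,h_d\in F$ have length at most $L$. Then there is a nonzero polynomial $P\in\mathbb Q[X_0,\dots,X_d]$, of degree at most $D(L)$ in each variable, such that
\[
P(\tr\rho(h_0),\dots,\tr\rho(h_d))=0
\]
for every homomorphism $\rho:F\to SL_2(\mathbb C)$.
\end{lem}

\begin{proof}
Consider the representation $\rho_0$ given by
\[
a_1\mapsto\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
a_2\mapsto\begin{pmatrix}\alpha&1\\ \alpha\delta-1&\delta\end{pmatrix},\quad
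a_s\mapsto\begin{pmatrix}\alpha_s&\beta_s\\ \gamma_s&(1+\beta_s\gamma_s)\alpha_s^{-1}\end{pmatrix}\ \ (s\ge 3).
\]
Its entries are Laurent polynomials in $1+2+3(N-2)=d$ variables. In the entries of $\rho_0(a_s)^{\pm1}$ all exponents lie in $[-1,1]$. Hence in $\tau_i=\tr\rho_0(h_i)$ all exponents lie in $[-L,L]$.

Put $D=D(L)$. The $(D+1)^{d+1}$ products $\tau_0^{m_0}\cdots\tau_d^{m_d}$ with $0\le m_i\le D$ lie in a $\mathbb Q$-vector space of dimension
\[
(2(d+1)DL+1)^d\le (D+1)^dD<(D+1)^{d+1}.
\]
They are therefore linearly dependent. This gives a nonzero $P$ of the required degree with $P(\tau_0,\dots,\tau_d)=0$.

For a dense set of representations $\rho$, the matrix $\rho(a_1)$ can be diagonalized so that all entries of the remaining generators are nonzero. After a further diagonal conjugation, such a $\rho$ is a specialization of $\rho_0$. The identity thus holds on a dense set of representations, and hence for all of them.
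\end{proof}

\begin{lem}\label{lem:degen}
For every $T\in cv_N$ there are representations $\rho_t:F\to SL_2(\R)$, $t>0$, such that for each nontrivial $g\in F$ the limit
\[
\lim_{t\to\infty}t^{-||g||_T}\tr\rho_t(g)
\]
exists and is nonzero.
\end{lem}

\begin{proof}
Let $T$ be given by edge lengths $x_e$ on $\Gamma$. Write $\bar e$ for the reverse of an oriented edge $e$. Choose pairwise distinct real numbers $b_e$, and signs $\epsilon_e$ with $\epsilon_{\bar e}=-\epsilon_e$, indexed by the oriented edges. Put
\[
B_e=\begin{pmatrix}1&0\\ b_e&1\end{pmatrix},\qquad
J_e=\begin{pmatrix}0&t^{x_e}\\ -t^{-x_e}&0\end{pmatrix},\qquad
M_e=\epsilon_eB_eJ_eB_{\bar e}^{-1}.
\]
Since $J_{\bar e}=J_e$ and $J_e^2=-I$, we have $M_{\bar e}=M_e^{-1}$. Multiplying these matrices along loops therefore defines a representation $\rho_t$ of $F=\pi_1(\Gamma)$.

Let $e_1\dots e_n$ be the immersed loop representing the conjugacy class of $g$, with indices read modulo $n$. Then
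\[
\tr\rho_t(g)=\pm\tr\prod_{i=1}^nJ_{e_i}B_{\bar e_i}^{-1}B_{e_{i+1}} .
\]
The numbers $c_i=b_{e_{i+1}}-b_{\bar e_i}$ are nonzero because $e_{i+1}\ne\bar e_i$. As $t\to\infty$,
\[
t^{-x_{e_i}}J_{e_i}B_{\bar e_i}^{-1}B_{e_{i+1}}\longrightarrow
\begin{pmatrix}0&1\\0&0\end{pmatrix}\begin{pmatrix}1&0\\c_i&1\end{pmatrix}
=\begin{pmatrix}c_i&1\\0&0\end{pmatrix}.
\]
The limit in the statement is thus $\pm c_1\cdots c_n\ne 0$.
\end{proof}

\begin{prop}\label{prop:rel}
Let $h_0,\dots,h_d$ be nontrivial elements of length at most $L$, and let $T\in\cvbar$. Then there are integers $p_0,\dots,p_d$, not all zero, such that $|p_i|\le D(L)$ and $\sum_ip_i||h_i||_T=0$.
\end{prop}

\begin{proof}
There are only finitely many possible vectors $(p_i)$, so the trees satisfying the conclusion form a closed set. We may therefore assume that $T\in cv_N$.

Substitute the representations of Lemma~\ref{lem:degen} into the identity of Lemma~\ref{lem:poly}. As $t\to\infty$, the term of $P$ with exponent vector $(m_i)$ is asymptotic to a nonzero constant times $t^{\sum m_i||h_i||_T}$. The terms sum to zero, so the largest value of $\sum m_i||h_i||_T$ is attained by two different exponent vectors $(m_i)$ and $(m_i')$. Take $p_i=m_i-m_i'$.
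\end{proof}

\begin{cor}\label{cor:subspace}
Let $h_1,\dots,h_j$ be nontrivial elements of length at most $L$, and let $T\in\cvbar$. Then the vector $(||h_n||_T)_{n=1}^j$ lies in the real span of at most $d$ vectors of $\mathbb Z^j$ whose entries have absolute value at most $D(L)^j$. In particular, as $T$ varies, this vector stays in a finite union of subspaces of $\R^j$ of dimension at most $d$.
\end{cor}

\begin{proof}
Put $x_n=||h_n||_T$ and $D=D(L)$. Let $I\subseteq\{1,\dots,j\}$ be a maximal subset such that the $x_i$, $i\in I$, satisfy no nontrivial linear relation with integer coefficients in $[-D,D]$. By Proposition~\ref{prop:rel}, $\#I\le d$. By maximality, for each $n\notin I$ there is a relation
\[
q_nx_n=\sum_{i\in I}p_{ni}x_i
\]
with integer coefficients in $[-D,D]$ and with $q_n\ne 0$. Let $q=\prod_{n\notin I}q_n$, and let $\mathbf e_1,\dots,\mathbf e_j$ be the standard basis of $\R^j$. The vectors
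\[
v_i=q\Big(\mathbf e_i+\sum_{n\notin I}\frac{p_{ni}}{q_n}\mathbf e_n\Big),\qquad i\in I,
\]
have integer entries of absolute value at most $D^j$, and $(x_n)_n=q^{-1}\sum_{i\in I}x_iv_i$.
\end{proof}

\section{The proof of the main result}\label{sect:explicit}

We first check that a Vandermonde-type matrix is injective on every rational subspace of small height. The degree argument below is the one used by Gabizon and Raz~\cite{GR} to construct rank extractors.

\begin{lem}\label{lem:vand}
Let $P$ be a $j\times r$ integer matrix of rank $r\ge1$, with entries of absolute value at most $H$. Let $M(z)$ be the $r\times j$ matrix with $(i,n)$-entry $z^{in}$. Then $\det(M(z)P)\ne0$ whenever $z\ge 1+r!(jH)^r$.
\end{lem}

\begin{proof}
The $(i,s)$-entry of $M(z)P$ is $\varphi_s(z^i)$, where $\varphi_s(z)=\sum_nP_{ns}z^n$. The polynomials $\varphi_1,\dots,\varphi_r$ are linearly independent. After an invertible change of columns, which multiplies the determinant by a nonzero constant, they have degrees $n_1<\dots<n_r$. In the expansion of the determinant, the diagonal term then has degree $\sum_i in_i$. By the rearrangement inequality all other terms have smaller degree.

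Thus $\det(M(z)P)$ is a nonzero polynomial in $z$. Its coefficients are integers of absolute value at most $r!(jH)^r$. By Cauchy's bound, all of its roots have modulus less than $1+r!(jH)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:series}, (2) implies (1). Assume that (1) holds. Put $k=6N-6$ and
\[
f_n=||g_n||_T-||g_n||_{T'},\qquad f^{(j)}=(f_1,\dots,f_j)\in\R^j .
\]
Then $|f_n|=O(n)$. We will show that $\|f^{(j)}\|_\infty\to0$ as $j\to\infty$, which gives (2). The implied constants below may depend on $N$, $T$, $T'$ and the sequence $(g_n)$, but not on $j$.

Let $M_j$ be the $k\times j$ matrix with $(i,n)$-entry $2^{inj^2}$. Put
\[
S_j=\sum_{m=1}^j2^{-m!}M_m,
\]
where each $M_m$ is padded with zero columns to size $k\times j$. By \eqref{eq:series}, condition (1) says that $\sum_{m\ge1}2^{-m!}M_mf^{(m)}=0$. The entries of $M_m$ are at most $2^{km^3}$, and so
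\begin{equation}\label{eq:tail}
\|S_jf^{(j)}\|_\infty=\Big\|\sum_{m>j}2^{-m!}M_mf^{(m)}\Big\|_\infty\le 2^{-(j+1)!+O(j^3)} .
\end{equation}

Fix a large $j$ with $f^{(j)}\ne 0$. Apply Corollary~\ref{cor:subspace} to $g_1,\dots,g_j$, with $L=O(j)$, for both $T$ and $T'$. Choosing a basis from the two spanning sets, we can write
\[
f^{(j)}=Py,\qquad y\in\R^r,
\]
where $1\le r\le 2d=k$, and $P$ is a $j\times r$ integer matrix of rank $r$ whose entries have absolute value at most $H=2^{O(j\log j)}$. Let $M_j'$ and $S_j'$ consist of the first $r$ rows of $M_j$ and $S_j$.

Since $j$ is large, $2^{j^2}\ge 1+r!(jH)^r$. Lemma~\ref{lem:vand} shows that $\det(M_j'P)$ is a nonzero integer. Its absolute value is at most $2^{O(j^3)}$.

Now consider the $r\times r$ integer matrix $Z=2^{j!}S_j'P$. We have
\[
Z\equiv M_j'P\pmod{2^{j!-(j-1)!}},
\]
and hence $\det Z$ is congruent to $\det(M_j'P)$ for the same modulus. For large $j$ this modulus exceeds $|\det(M_j'P)|$. Therefore $\det Z\ne0$, so that $|\det Z|\ge1$.

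The entries of $Z$ have absolute value at most $2^{j!+O(j^3)}$. By Cramer's rule, those of $Z^{-1}$ have absolute value at most $2^{(k-1)j!+O(j^3)}$. Finally,
\[
f^{(j)}=Py=2^{j!}PZ^{-1}S_j'f^{(j)} .
\]
Together with \eqref{eq:tail}, this yields
\[
\|f^{(j)}\|_\infty\le 2^{\,k\cdot j!-(j+1)!+O(j^3)},
\]
and the right-hand side tends to $0$. Thus (2) holds.

If $(g_n)$ lists $F-\{1\}$ in order of nondecreasing length, then $|g_n|\le n$, and (2) says that $T=T'$. This proves the last assertion of the theorem.
\end{proof}

\section{The generic case}\label{sect:generic}

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:generic}]
Let $k\ge 6N-6$. Fix a current $\nu$ with full support and put
\[
K=\{T\in\cvbar:\langle T,\nu\rangle=1\}.
\]
By Proposition~\ref{prop:full}, the map $[T]\mapsto T/\langle T,\nu\rangle$ is defined and continuous on $\CVbar$. Its image is $K$, so $K$ is compact. Let $X=K\times K\times[0,1]$, and for $x=(T,T',s)\in X$ put
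\[
f_x(\mu)=\langle T,\mu\rangle-s\langle T',\mu\rangle .
\]
This function is continuous on $X\times Curr(F)$.

For $g\in F-\{1\}$ and $m\ge1$ let $X_{g,m}$ be the compact set of all $x\in X$ with $|f_x(\eta_g)|\ge 1/m$. Let $U_{g,m}\subseteq Curr(F)^k$ consist of the tuples $(\mu_1,\dots,\mu_k)$ for which no $x\in X_{g,m}$ satisfies $f_x(\mu_1)=\dots=f_x(\mu_k)=0$. By compactness of $X_{g,m}$, the set $U_{g,m}$ is open.

We claim that $U_{g,m}$ is dense. It suffices to approximate a tuple $(\lambda_i\eta_{h_i})_i$ of rational currents. Put $W=\{g,h_1,\dots,h_k\}$. Each nonnegative $k\times W$ matrix $c$ defines a tuple
\[
\mu_i=\sum_{w\in W}c_{iw}\eta_w,
\]
which depends continuously on $c$. The given tuple is of this form. By Corollary~\ref{cor:subspace}, the vectors $(f_x(\eta_w))_{w\in W}$, $x\in X$, lie in finitely many subspaces of $\R^W$ of dimension at most $2d\le k$. The real $k\times W$ matrices that are injective on each of these subspaces form a nonempty Zariski open set, which is dense among the nonnegative matrices. For such a matrix $c$, the equations $f_x(\mu_1)=\dots=f_x(\mu_k)=0$ force $f_x(\eta_w)=0$ for all $w\in W$, and in particular $f_x(\eta_g)=0$. Hence the corresponding tuple belongs to $U_{g,m}$, which proves the claim.

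By Baire's theorem, $U=\bigcap_{g,m}U_{g,m}$ is a dense $G_\delta$. After a common rescaling and possibly an exchange, every pair of trees in $\cvbar$ has the form $(T,sT')$ with $(T,T',s)\in X$. Hence all tuples in $U$ are strongly spectrally rigid.

Conversely, suppose that $(\mu_i)$ is strongly spectrally rigid and that $f_x(\mu_i)=0$ for all $i$, where $x=(T,T',s)$. Then $s>0$, since otherwise the tuple would not distinguish $T$ from $2T$. Hence $T=sT'$ and $f_x=0$. Thus $(\mu_i)\in U$.
\end{proof}

\section{Sharpness of the generic bound}\label{sect:sharp}

To prove part (2) of Theorem~\ref{thm:generic} we produce pairs of trees with equal intersection numbers that survive perturbation of the currents. They come from two top-dimensional simplices of $cv_N$ whose images meet transversely.

We call $g\mapsto\langle e,\eta_g\rangle_\Gamma$ the \emph{crossing function} of the edge $e\in E\Gamma$. The next lemma is an equivariant analogue of the uniqueness of finite trees with signed edge weights; compare~\cite{BS}.

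\begin{lem}\label{lem:indep}
Let $\Gamma,\Gamma'$ be trivalent marked graphs such that no edge of $\Gamma$ has the same crossing function as an edge of $\Gamma'$. Then the $6N-6$ crossing functions of the edges of $\Gamma$ and $\Gamma'$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that for some real weights $c$ and $c'$, not all zero, we have
\[
\ell(g):=\sum_{e\in E\Gamma}c(e)\langle e,\eta_g\rangle_\Gamma=\sum_{e'\in E\Gamma'}c'(e')\langle e',\eta_g\rangle_{\Gamma'}
\]
for all nontrivial $g$. By symmetry we may assume that $c(e)\ne0$ for some $e\in E\Gamma$. For a finite path $\beta$ in $\widetilde\Gamma$, let $c(\beta)$ be the total weight of its edges.

For non-commuting $g,h\in F$ and large $n$ put
\[
\Delta_\pm=\ell(g^nh^{\pm n})-\ell(g^n)-\ell(h^n).
\]
If the axes of $g$ and $h$ in $\widetilde\Gamma$ are disjoint and $\beta$ is the bridge between them, then $\Delta_+=\Delta_-=2c(\beta)$. Otherwise they share a finite segment $I$, which contains an edge because $\Gamma$ is trivalent. In that case one of $\Delta_\pm$ equals $0$ and the other equals $-2c(I)$. For all weights $c$ close to $1$ these are the usual formulas for the translation length of a product~\cite{CM}. They extend to arbitrary $c$ by linearity.

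The same formulas hold in $\widetilde\Gamma'$. Consequently, if the axes in $\widetilde\Gamma$ are disjoint and their bridge has nonzero weight, then $\Delta_+=\Delta_-\ne0$, and the axes in $\widetilde\Gamma'$ are disjoint as well.

Let $\tilde e$ be a lift of $e$. The four edges adjacent to $\tilde e$ divide $\partial F$ into nonempty open sets $Z_1,\dots,Z_4$. Number them so that $Z_1,Z_2$ lie on one side of $\tilde e$ and $Z_3,Z_4$ on the other. If the axis of $g$ joins $Z_1$ to $Z_2$ and the axis of $h$ joins $Z_3$ to $Z_4$, then their bridge in $\widetilde\Gamma$ is $\tilde e$. Their axes in $\widetilde\Gamma'$ are therefore disjoint.

Endpoint pairs of axes are dense in $\partial^2F$. Moreover, two lines that meet in the trivalent tree $\widetilde\Gamma'$ share an edge, and this persists when their endpoints are perturbed. It follows that in $\widetilde\Gamma'$ every line from $Z_1$ to $Z_2$ is disjoint from every line from $Z_3$ to $Z_4$.

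Lines with a common endpoint meet, so the union of the lines in each of these two families is a subtree. The two subtrees are disjoint, and hence some edge $\tilde e'$ of $\widetilde\Gamma'$ separates them. Then $\tilde e$ and $\tilde e'$ define the same partition of $\partial F$. Thus for $u\in F$ and $g\ne1$, the edge $u\tilde e$ lies on the axis of $g$ in $\widetilde\Gamma$ if and only if $u\tilde e'$ lies on the axis of $g$ in $\widetilde\Gamma'$. Counting the $\langle g\rangle$-orbits of such $u$ shows that $e$ and the image of $\tilde e'$ have the same crossing function. This is a contradiction.
\end{proof}

The following lemma builds on the idea of Smillie and Vogtmann~\cite{SV} of choosing a basis in which a given finite set of words avoids certain turns. We need the resulting two trees to be far apart.

\begin{lem}\label{lem:roses}
Let $N\ge3$ and let $W\subseteq F-\{1\}$ be finite. Then there are $T,T'\in cv_N$, whose marked graphs are roses $R,R'$, with the following properties:
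\begin{enumerate}
\item $||w||_T=||w||_{T'}$ for all $w\in W$, and $||g||_T>||g||_{T'}$ for some $g\in F$.
\item If $\Gamma,\Gamma'$ are trivalent marked graphs collapsing onto $R,R'$ respectively, then no edge of $\Gamma$ has the same crossing function as an edge of $\Gamma'$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $W=W^{-1}$, and we may replace $W$ by its image under an automorphism. We regard the elements of $W$ as reduced cyclic words.

We first arrange that every occurrence of $a_1$ in these words is followed by $a_3$. Let $F'=F(a_2,\dots,a_N)$ and
\[
\xi=a_2a_3^{-1}a_2^2a_3^{-1}a_2^3a_3^{-1}\dots\in\partial F' .
\]
This word is not eventually periodic, so $b\xi\ne\xi$ for all nontrivial $b\in F'$. Fix $b\in F'$, and let $u$ be a sufficiently long prefix of $\xi$ ending in $a_3^{-1}$. Then the reduced form of $u^{-1}b$ begins with $a_3$. If $b\ne 1$, so does the reduced form of $u^{-1}bu$: the rays to $\xi$ and $b\xi$ diverge, so the geodesic from $u$ to $bu$ starts by retracing the last edge of $u$.

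Apply the automorphism $a_1\mapsto a_1u^{-1}$, which fixes the other generators, with $u$ long enough for all the subwords $b\in F'$ occurring in $W$. The subwords between consecutive letters $a_1^{\pm1}$ change as follows:
\begin{align*}
a_1ba_1&\ \text{ becomes }\ a_1(u^{-1}b)a_1, &
a_1ba_1^{-1}&\ \text{ becomes }\ a_1(u^{-1}bu)a_1^{-1},\\
a_1^{-1}ba_1^{-1}&\ \text{ becomes }\ a_1^{-1}(bu)a_1^{-1}, &
a_1^{-1}ba_1&\ \text{ is unchanged.}
\end{align*}
In the right-hand column $b\ne1$. Hence no letter $a_1^{\pm1}$ cancels, and every $a_1$ is now followed by $a_3$.

Next let $v$ be a positive word in the letters $a_i$, $i\ne2$, that ends in $a_1$ and contains every word $a_ia_j$ with $i,j\ne2$. Define automorphisms
\[
\alpha:a_1\mapsto a_1(a_3a_2)^2,\qquad \beta:a_2\mapsto a_2v,
\]
each fixing the other generators, and put $\phi=\beta\circ\alpha$. Substituting $\alpha$ into a reduced cyclic word causes cancellation only at subwords $(a_1a_2^{-1})^{\pm1}$, and the same is true of $\beta$. These subwords do not occur in any $w\in W$. Nor do they occur in $\alpha(w)$, where every $a_1$ is followed by $a_3$ and every $a_1^{-1}$ is preceded by $a_3^{-1}$. Thus substituting $\phi$ into the words of $W$ causes no cancellation.

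Let $R$ be the rose of the basis $A$, and define $T$ by giving the petal $a_i$ length $|\phi(a_i)|$. Let $R'$ be the rose of the basis $\phi^{-1}(A)$, and define $T'$ by giving all petals length $1$. Then $||h||_{T'}=||\phi(h)||_A$ for all $h\in F$, so $T$ and $T'$ agree on $W$. The word
\[
\phi(a_1)=a_1\,a_3a_2v\,a_3a_2v
\]
ends in $\phi(a_2)=a_2v$, so $g=a_1a_2^{-1}$ satisfies $||g||_T>||g||_{T'}$. This proves (1).

The graph $\Gamma$ is obtained by replacing the vertex of $R$ with a tree. The loop representing $a_1$ consists of one petal and a segment of that tree, so it crosses each edge of $\Gamma$ at most once.

In $R'$ the element $a_1$ is represented by the cyclic word $\phi(a_1)$, which crosses every petal at least twice. Consider its Whitehead graph, which has vertex set $A^{\pm1}$ and one edge $\{x^{-1},y\}$ for each occurrence of a two-letter subword $xy$. The following edges have multiplicity at least two:
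\[
\{a_i^{-1},a_j\}\ \ (i,j\ne2),\qquad \{a_3^{-1},a_2\},\qquad \{a_2^{-1},v_1\},
\]
where $v_1$ is the first letter of $v$. They form a connected graph on all $2N$ vertices. Each edge of $\Gamma'$ that is collapsed in $R'$ divides $A^{\pm1}$ into two nonempty sets, and the loop crosses it once for each edge of the Whitehead graph joining these sets. Hence the loop representing $a_1$ crosses every edge of $\Gamma'$ at least twice. This proves (2).
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:generic}]
Let $N\ge3$ and $k\le 6N-7$. Let $\mu_i=\lambda_i\eta_{w_i}$, $i=1,\dots,k$, be rational currents. Such tuples are dense, so it suffices to show that $(\mu_i)$ lies in the closure of an open set of tuples that are not spectrally rigid.

Apply Lemma~\ref{lem:roses} to $W=\{w_1,\dots,w_k\}$ to obtain $T,T'$ and $g$. Choose trivalent marked graphs $\Gamma,\Gamma'$ collapsing onto the two roses. For $z=(x,x')\in\R^{E\Gamma}\times\R^{E\Gamma'}=\R^{6N-6}$ put
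\[
f_z(\mu)=\sum_{e\in E\Gamma}x_e\langle e,\mu\rangle_\Gamma-\sum_{e'\in E\Gamma'}x'_{e'}\langle e',\mu\rangle_{\Gamma'} .
\]
Let $\pi(\mu)$ be the linear functional $z\mapsto f_z(\mu)$. The map $\pi$ is continuous and $\R_{\ge0}$-linear. By Lemma~\ref{lem:indep}, $f_z\ne0$ for $z\ne0$, so the image of $\pi$ spans the dual of $\R^{6N-6}$.

Call $z$ \emph{positive} if all its coordinates are positive. A positive $z$ defines two distinct trees in $cv_N$, and $f_z$ is the difference of their intersection numbers. Let $O$ be the set of tuples $(\nu_i)$ such that $\pi(\nu_1),\dots,\pi(\nu_k)$ are linearly independent and have a common positive zero. No tuple in $O$ is spectrally rigid. The kernel of a matrix of full rank varies continuously, so $O$ is open. We show that $(\mu_i)\in\overline O$.

Put $\kappa=(||g||_T-||g||_{T'})/2>0$, and let $\delta>0$ be small. The pair $((1-\delta)T,T')$ corresponds to a nonnegative vector $z^0$, with zeros at the collapsed edges. It satisfies $f_{z^0}(\mu_i)=-\delta\langle T,\mu_i\rangle<0$ and $f_{z^0}(\eta_g)>\kappa$. Hence there is a positive $z$ near $z^0$ such that
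\[
-2\delta\langle T,\mu_i\rangle<f_z(\mu_i)<0\quad(1\le i\le k),\qquad f_z(\eta_g)>\kappa .
\]
Put
\[
\mu_i'=\mu_i+t_i\eta_g,\qquad\text{where } t_i=-\frac{f_z(\mu_i)}{f_z(\eta_g)} .
\]
Then $f_z(\mu_i')=0$ and $0<t_i<2\delta\langle T,\mu_i\rangle/\kappa$. Since $\delta$ is arbitrarily small, it is enough to show that $(\mu_i')\in\overline O$.

Let $\Lambda$ be the span of the functionals $\pi(\nu)$ with $f_z(\nu)=0$. The space $\Lambda+\R\pi(\eta_g)$ contains $\pi(\mu_1)=\pi(\mu_1')-t_1\pi(\eta_g)$. Any current can be made a zero of $f_z$ by adding a nonnegative multiple of $\mu_1$ or of $\eta_g$. Hence $\Lambda+\R\pi(\eta_g)$ contains the whole image of $\pi$, and $\dim\Lambda\ge 6N-7\ge k$.

Choose currents $\nu_1,\dots,\nu_k$ with $f_z(\nu_i)=0$ and with $\pi(\nu_1),\dots,\pi(\nu_k)$ linearly independent. Some $k\times k$ minor of the functionals $\pi(\mu_i'+s\nu_i)$ is then a polynomial in $s$ with nonzero coefficient of $s^k$. So these functionals are independent for all sufficiently small $s>0$. They all vanish at $z$, and therefore $(\mu_i'+s\nu_i)\in O$, as required.
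\end{proof}

\section{Local rigidity}\label{sect:local}

The lower bound comes from a product of tripods inside Outer space. That such products obstruct embeddings in Euclidean space is known (see~\cite{Sk}); we include the short argument from the Borsuk--Ulam theorem.

\begin{notation}
Let $Y$ be a tripod with three legs of length $\epsilon>0$ and with endpoints $y_1,y_2,y_3$. List the letters of $A^{\pm1}$ as $h_1,\dots,h_{2N}$. Let $y=(y_4,\dots,y_{2N})\in Y^{2N-3}$ and $s\in(0,\infty)^N$, and write $y(h_m)=y_m$ for $1\le m\le 2N$.

For each $i$, attach to $Y$ an arc of length $s_i$ running from $y(a_i)$ to $y(a_i^{-1})$. Contracting $Y$ gives the rose of $A$, so the resulting metric graph is marked. It has no vertices of degree one, and its universal cover is a point $T(y,s)\in cv_N$.
\end{notation}

\begin{lem}\label{lem:tripods}
The map $(y,s)\mapsto T(y,s)$ is continuous and injective. As $\epsilon\to0$ and $s\to s^0\in(0,\infty)^N$, the trees $T(y,s)$ converge, uniformly in $y$, to the tree $T_0$ given by the rose of $A$ with petal lengths $s^0$.
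\end{lem}

\begin{proof}
Write $s(a_i^{\pm1})=s_i$. For a reduced cyclic word $w=x_1\dots x_n$ we have
\[
||w||_{T(y,s)}=\sum_{m=1}^n\Big(s(x_m)+d_Y\big(y(x_m^{-1}),y(x_{m+1})\big)\Big),
\]
with indices read modulo $n$. This gives continuity and the convergence statement.

In $T(y,s)$, the three ends $h_1^\infty,h_2^\infty,h_3^\infty$ span an infinite tripod that contains the base lift of $Y$ and has the same center. For $m\ge4$, the projection of the end $h_m^\infty$ to this infinite tripod is the lift of $y_m$. Hence the leg containing $y_m$, and the distance from $y_m$ to the center, are determined by the tree with its $F$-action. So $y$ is determined. Then $s$ is recovered from $||a_i||_{T(y,s)}=s_i+d_Y(y(a_i^{-1}),y(a_i))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(1) Let $k\le 5N-7$ and let $\Phi:cv_N\to\R^k$ be continuous. Let $T_0$ and $s^0$ be as in Lemma~\ref{lem:tripods}, and let $U$ be any neighborhood of $T_0$. We show that $\Phi$ is not injective on $U$. Fix $\epsilon$ so small that $T(y,s)\in U$ for all $y$ and all $s$ close enough to $s^0$.

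Let $\Pi=\{z\in\R^3:z_1+z_2+z_3=0\}$. For small $z\in\Pi$ define $p(z)\in Y$ as follows. If some coordinate $z_i$ is strictly larger than the other two, then $p(z)$ is the point of the $i$-th leg at distance $z_i-\max_{l\ne i}z_l$ from the center. Otherwise $p(z)$ is the center. The map $p$ is continuous.

Suppose that $p(z)=p(-z)$. This point must be the center, since no coordinate is both strictly largest and strictly smallest. Then the maximum and the minimum of the coordinates are each attained at least twice, so $z=0$.

The vector space $\Pi^{2N-3}\times\R^N$ has dimension $5N-6$. On a small sphere $S^{5N-7}$ about its origin define
\[
\Psi(z^{4},\dots,z^{2N},u)=T\big((p(z^{4}),\dots,p(z^{2N})),\,s^0+u\big)\in U .
\]
By Lemma~\ref{lem:tripods} and the previous paragraph, $\Psi$ is continuous and sends antipodal points to distinct trees. By the Borsuk--Ulam theorem, $\Phi\circ\Psi$ takes the same value at some pair of antipodal points. Hence $\Phi$ is not injective on $U$.

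(2) Let $k\ge 5N-6$. Suppose that marked graphs $\Gamma,\Gamma'$ both collapse onto $\Gamma_0$. Let $V$ be the space of functions on $Curr(F)$ spanned by the $\langle e,\cdot\rangle_\Gamma$ and the $\langle e',\cdot\rangle_{\Gamma'}$. The edges of $\Gamma_0$ contribute the same functions to both lists, so
\[
\dim V\le 2d-\#E\Gamma_0\le 5N-6\le k .
\]
Let $U_V$ be the set of tuples $(\mu_i)$ for which the evaluation map $V\to\R^k$ is injective. This set is open. It is nonempty, since we can choose currents one at a time so that each lowers the dimension of the kernel until it is zero. If $(\nu_i)\in U_V$ and $(\mu_i)$ is arbitrary, then some maximal minor of the evaluation map at $(\mu_i+s\nu_i)$ is a nonzero polynomial in $s$. Hence $U_V$ is dense.

There are only countably many such spaces $V$, so the intersection of the sets $U_V$ is a dense $G_\delta$. Let $(\mu_i)$ belong to this intersection, and let $T_0\in cv_N$ have marked graph $\Gamma_0$. If $T,T'$ lie in the neighborhood of $T_0$ given by part (2) of Proposition~\ref{prop:cv}, then $\langle T,\cdot\rangle-\langle T',\cdot\rangle$ belongs to one of the spaces $V$. If it vanishes at every $\mu_i$, then it is zero, and $T=T'$. Thus $(\mu_i)$ is locally spectrally rigid.
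\end{proof}

\end{document}
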